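\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{An elementary proof of the dispersive estimate for
three-dimensional Schr\"odinger operators with rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg proved that $e^{itH}P_{ac}(H)$, $H=-\Delta+V$, maps $L^1(\R^3)$ to
$L^\infty(\R^3)$ with norm $O(|t|^{-3/2})$ when $V\in L^1\cap L^p$ for some
$p>\frac32$ and zero is a regular energy. We give a short proof from textbook
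analysis. Integrability of $V$ makes the resolvent once differentiable in the
spectral parameter, and one derivative is enough to control the tail of the
Born series by Plancherel's identity. No Wiener inversion theorem, restriction
estimate, or unique continuation theorem is used.
\end{abstract}

\section{Introduction}

Let $H=-\Delta+V$ in $\R^3$, with $V$ real-valued, and write $P_{ac}(H)$ for
its absolutely continuous spectral projection. The purpose of this paper is to
give an elementary proof of the following theorem of Goldberg~\cite{G1}.

\begin{theorem}\label{thm:main}
Suppose that $V\in L^{\frac32(1+\eps)}(\R^3)\cap L^1(\R^3)$ for some $\eps>0$,
and that $H$ has no eigenvalue and no resonance at zero. Then for all $t\ne0$
\[
\big\|e^{itH}P_{ac}(H)\big\|_{1\to\infty}\les |t|^{-\frac32}.
\]
\end{theorem}

Resonances are defined in Section~\ref{sec:perturbed}, exactly as in~\cite{G1}.

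Under pointwise bounds on $V$ the estimate is due to Journ\'e, Soffer and
Sogge~\cite{JSS}, Yajima~\cite{Y}, and Goldberg and Schlag~\cite{GS1}.
Rodnianski and Schlag~\cite{RS} treated small potentials in the Kato class.
Theorem~\ref{thm:main} was extended to slower decay in~\cite{G2}. The simplest
proof that we know of is that of Beceanu and Goldberg~\cite{BG1}, which covers
a scaling-critical class. They prove an operator-valued Wiener theorem, by
local Neumann series and a partition of unity, and verify its hypotheses by
approximating $V$ and applying a weighted resolvent bound of Agmon and
H\"ormander. They also assume that there are no eigenvalues or resonances at
positive energies. To obtain Theorem~\ref{thm:main} one removes this assumption
as in~\cite{GS2,G1,G2}, using the theorem of Ionescu and Jerison~\cite{IJ},
which rests on $L^p$ Carleman estimates.

We keep the reduction of~\cite{G2,BG1}: it suffices to show that the derivative
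of the resolvent kernel is the Fourier transform of a measure of bounded mass.
The rest of the argument is simplified in two ways, both of which use
$V\in L^1$. First, nothing is inverted in a Wiener algebra. At each pair of
points, the tail of the Born series is a scalar function in $H^1(\R)$, so its
Fourier transform is integrable. Second, positive eigenvalues are not excluded.
One-dimensional integration by parts shows that their eigenfunctions would be
integrable, and this allows us to move them to the negative axis without
changing $e^{itH}P_{ac}(H)$.

The outside results used in the proof are the Sobolev and
Hardy--Littlewood--Sobolev inequalities, the Fredholm alternative, Stone's
formula, and the standard fact that for $V\in L^{3/2}$ the form sum $H$ is
self-adjoint with form domain $H^1(\R^3)$ and essential spectrum $[0,\infty)$;
see \cite[Sections X.2 and XIII.4]{ReSi}.

\subsection{Resolvent identities}

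Set $\la x\ra=(1+|x|^2)^{1/2}$ and
\[
\rho=|V|+\la x\ra^{-4},\qquad X=L^2(\rho\,dx),\qquad X^*=L^2(\rho^{-1}dx).
\]
These spaces are dual under $\la f,g\ra=\int f\bar g$. Since $\rho\in L^1$, we
have $L^\infty\subset X$ and $X^*\subset L^1$. Since $\rho\in L^{3/2}$, we have
$H^1\subset X$ and $X^*\subset H^{-1}$. The Hilbert--Schmidt norm of an
integral operator $A:X^*\to X$ is given by
\begin{equation}\label{eq:HS}
\|A\|_{HS}^2=\iint |A(x,y)|^2\rho(x)\rho(y)\,dx\,dy .
\end{equation}

For $\Im z\ge0$, let $G(z)$ be the operator with kernel
\[
G(z;x,y)=\frac{e^{iz|x-y|}}{4\pi|x-y|},\qquad\text{so that}\qquad
G'(z;x,y)=\frac{i}{4\pi}e^{iz|x-y|}.
\]
It equals $(-\Delta-z^2)^{-1}$ when $\Im z>0$. The Hardy--Littlewood--Sobolev
inequality
\begin{equation}\label{eq:HLS}
\iint\frac{|a(x)b(y)|}{|x-y|^2}\,dx\,dy\les\|a\|_{3/2}\|b\|_{3/2}
\end{equation}
shows that $G(z):X^*\to X$ is Hilbert--Schmidt, uniformly in $z$. The kernel
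$G'$ is bounded and $\rho$ is integrable. By \eqref{eq:HS} and dominated
convergence, $G$ is therefore continuously differentiable in norm, and
\begin{equation}\label{eq:Lip}
\|G'(z)\|_{X^*\to X}\les1\qquad(\Im z\ge0).
\end{equation}

We call an operator $W$ {\em admissible} if $W=V+Q$, where $Q$ has a kernel
satisfying $|Q(x,y)|\les\rho(x)\rho(y)$. Such a $W$ is bounded from $X$ to
$X^*$, so $G(z)W$ is compact on $X$. Wherever $I+G(z)W$ is invertible, define
\begin{equation}\label{eq:R}
R(z)=(I+G(z)W)^{-1}G(z):X^*\to X .
\end{equation}
Then $(I+GW)^{-1}=I-RW$, and differentiation of \eqref{eq:R} gives
\begin{equation}\label{eq:Rprime}
R'=(I-RW)\,G'\,(I-WR).
\end{equation}

\subsection{Initial terms of the Born series}

Let $\A$ be the Banach algebra of functions
$F(\lambda)=\int e^{i\lambda s}\,d\mu(s)$ on $\R$, where $\mu$ is a finite
complex measure and $\|F\|_\A$ is its total variation. The Cauchy--Schwarz
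inequality and Plancherel's identity give the classical bound of Carlson and
Beurling,
\begin{equation}\label{eq:H1}
\|F\|_\A\les\|\hat F\|_1\les\|\la s\ra\hat F\|_2\les\|F\|_2+\|F'\|_2 .
\end{equation}
A bounded continuous $F$ has $\|F\|_\A\le C$ if and only if
$|\int F\phi|\le C\|\hat\phi\|_\infty$ for all Schwartz functions $\phi$. Hence
Minkowski's integral inequality holds in $\A$.

Put $k(x,y)=\max(1,|x-y|^{-1})$ and $p=\frac32(1+\eps)$. Fix $\gamma>0$ with
$(1+\gamma)p'<3$. Since $\rho\in L^1\cap L^p$, H\"older's inequality gives
\begin{equation}\label{eq:kato}
\sup_x\int k(x,y)^{1+\gamma}\rho(y)\,dy<\infty .
\end{equation}
For $0\le\alpha\le1$, let $\K_\alpha$ be the class of families of operators
$A(\lambda)$, $\lambda\in\R$, with measurable kernels satisfying
\[
\|A(\,\cdot\,;x,y)\|_\A\les k(x,y)^\alpha\qquad(x\ne y).
\]
Exponentials have norm one in $\A$, so $G\in\K_1$ and $G'\in\K_0$. The next
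lemma is a variant of the Born series bound in~\cite{RS}, proved in the manner
of the ``3G inequality'' of potential theory.

\begin{lemma}\label{lem:product}
If $A\in\K_\alpha$, $B\in\K_\beta$ and $W$ is admissible, then
$AWB\in\K_\sigma$, where
$\sigma=\max(\alpha+\beta-1-\gamma,\,0)\le\min(\alpha,\beta)$.
\end{lemma}

\begin{proof}
By Minkowski's inequality, the $\A$-norm of the kernel of $AWB$ at $(x,y)$ is
at most a constant times
\[
\int k(x,x_1)^\alpha k(x_1,y)^\beta\rho(x_1)\,dx_1
+\int k(x,x_1)\rho(x_1)\,dx_1\int k(x_2,y)\rho(x_2)\,dx_2 .
\]
The second term is bounded by \eqref{eq:kato}. In the first, write $a=k(x,x_1)$
and $b=k(x_1,y)$. The triangle inequality gives $\min(a,b)\le2k(x,y)$, so
\[
a^\alpha b^\beta\le\min(a,b)^\sigma\max(a,b)^{\alpha+\beta-\sigma}
\le 2k(x,y)^\sigma\,(a^{1+\gamma}+b^{1+\gamma}).
\]
Now apply \eqref{eq:kato} again.
\end{proof}

It follows that the Born term $B_j=(GW)^jG$ belongs to
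$\K_{\max(1-j\gamma,0)}$. Fix an integer $m\ge1/\gamma$, so that $B_m\in\K_0$.
The derivative of $B_m$ is a sum of $m+1$ products, each containing a factor
$G'\in\K_0$, and so it also lies in $\K_0$. (The kernel may be differentiated
under the integral sign, because the integrands have moduli independent of
$\lambda$, and these are integrable by the estimates just made.) In particular,
\begin{equation}\label{eq:Bm}
|B_m(\lambda;x,y)|+|\partial_\lambda B_m(\lambda;x,y)|\les1 .
\end{equation}

\section{Estimates on the free resolvent}

We need some decay at high energy. Any power will do, and one is obtained by
moving a short distance off the real axis.

\begin{lemma}\label{lem:high}
There is $\delta>0$ such that
$\|G(\lambda)\|_{X^*\to X}\les\la\lambda\ra^{-\delta}$ for all $\lambda\in\R$.
\end{lemma}

\begin{proof}
Let $|\lambda|\ge1$, and set $\eta=|\lambda|^{-1/3}$, $z=\lambda+i\eta$ and
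$\Omega=\{\rho\le\eta^{-1}\}$. By \eqref{eq:Lip},
$\|G(\lambda)-G(z)\|\les\eta$. By \eqref{eq:HS} and \eqref{eq:HLS},
\[
\|G(z)-\one_\Omega G(z)\one_\Omega\|^2\les\|\rho\one_{\Omega^c}\|_{3/2}
\le\eta^\eps\|\rho\|_p^{1+\eps}.
\]
Finally $\|G(z)\|_{L^2\to L^2}\le|\Im z^2|^{-1}$, so
$\|\one_\Omega G(z)\one_\Omega\|_{X^*\to X}\le\eta^{-1}(2|\lambda|\eta)^{-1}
=\eta/2$.
\end{proof}

\section{Estimates on the perturbed resolvent}\label{sec:perturbed}

In this section we choose $W$ so that \eqref{eq:R} makes sense on the whole
real axis. The obstructions to taking $W=V$ are the finite-dimensional spaces
\[
N_\lambda=\{u\in X:\ u+G(\lambda)Vu=0\},\qquad\lambda\in\R .
\]
Every $u\in N_\lambda$ is bounded. Indeed, iterating the equation gives
$u=\pm B_m(\lambda)Vu$, with $B_m$ formed from $W=V$; here $Vu\in L^1$ and
\eqref{eq:Bm} applies. Also $(-\Delta-\lambda^2)u=-Vu\in H^{-1}$. So if
$u\in L^2$, then $u\in H^1$ and $Hu=\lambda^2u$.

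\begin{defi}
Zero is a resonance of $H$ if $u+G(0)Vu=0$ has a solution $u\notin L^2$ with
$\la x\ra^{-s}u\in L^2$ for all $s>\frac12$.
\end{defi}

For $s>\frac12$ the functions $\la\cdot\ra^{-s}|\cdot-y|^{-1}$ are bounded in
$L^2$ uniformly in $y$, so $\la x\ra^{-s}G(0)$ maps $L^1$ to $L^2$. A nonzero
element of $N_0$ would thus be an eigenfunction or a resonance. Under the
hypotheses of Theorem~\ref{thm:main}, which we assume from now on, $N_0=\{0\}$.

For $\lambda\ne0$ we prove a decay estimate. Results of this kind go back to
Agmon~\cite{Ag}, whose first step we follow; see Ionescu and Schlag~\cite{IS}
for rough potentials. The proof below uses a smoothed form of Weyl's expansion
of a spherical wave in plane waves.

\begin{lemma}\label{lem:decay}
If $\lambda\ne0$ and $u\in N_\lambda$, then $|u(x)|\les\la x\ra^{-4}$. In
particular $u\in X^*\cap L^2$ and $Hu=\lambda^2u$.
\end{lemma}

\begin{proof}
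Constants may depend on $\lambda$ and $u$. Let $w=-Vu\in L^1$, so that
$u=G(\lambda)w$. The number $\la u,w\ra=-\int V|u|^2$ is real, hence
\[
0=\Im\la G(\lambda)w,w\ra
=\iint\frac{\sin\lambda|x-y|}{4\pi|x-y|}\,w(y)\overline{w(x)}\,dx\,dy
=\frac{\lambda}{16\pi^2}\int_{S^2}|\hat w(\lambda\omega)|^2\,d\omega .
\]
Fix a smooth function $\chi$ equal to $1$ on $[\frac12,\infty)$ and to $0$ on
$(-\infty,-\frac12]$. For a unit vector $\nu$ define
\[
h_\nu(v)=\frac{i\lambda}{8\pi^2}\int_{S^2}\chi(\omega\cdot\nu)\,
e^{i\lambda\omega\cdot v}\,d\omega .
\]
These functions are uniformly bounded, and $h_\nu*w=0$ because $\hat w$
vanishes on the sphere of radius $|\lambda|$.

Suppose that $\theta=v/|v|$ makes an angle at most $\pi/6$ with $\nu$. Let
$a(s)$ be the mean of $\chi(\omega\cdot\nu)$ over the circle
$\{\omega\in S^2:\omega\cdot\theta=s\}$. Then $a(s)=1$ for $s\ge\sqrt3/2$ and
$a(s)=0$ for $s\le-\sqrt3/2$. The circles depend smoothly on $s\in(-1,1)$, so
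$a$ is smooth, with bounds independent of $\theta$ and $\nu$. Integrating by
parts,
\[
h_\nu(v)=\frac{i\lambda}{4\pi}\int_{-1}^1a(s)e^{i\lambda|v|s}\,ds
=\frac{e^{i\lambda|v|}}{4\pi|v|}
-\frac1{4\pi|v|}\int_{-1}^1a'(s)e^{i\lambda|v|s}\,ds .
\]
Three more integrations by parts show that the last term is $O(|v|^{-4})$.

Given $x\ne0$, take $\nu=x/|x|$. The angle condition holds for $v=x-y$ whenever
$|y|\le|x|/2$. Therefore
\begin{align*}
|u(x)|&=\Big|\int\big(G(\lambda;x,y)-h_\nu(x-y)\big)w(y)\,dy\Big|\\
&\les|x|^{-4}+\int_{|y|>|x|/2}k(x,y)\rho(y)|u(y)|\,dy .
\end{align*}
By \eqref{eq:kato} and H\"older's inequality,
$\sup_x\int_{|y|>r}k(x,y)\rho(y)\,dy\to0$ as $r\to\infty$. The finite quantity
$U(r)=r^4\sup_{|x|\ge r}|u(x)|$ thus satisfies $U(2r)\le C+\frac12U(r)$ for all
large $r$. Hence $U$ is bounded.
\end{proof}

We now shift these eigenvalues by adding a multiple of their eigenprojection, a
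device used by Agmon, Herbst and Skibsted~\cite{AHS}. That eigenvalues with
well-localized eigenfunctions should be harmless for dispersive estimates was
suggested in~\cite{G3}, where the case of zero energy is treated.

\begin{prop}\label{prop:inverse}
There is an admissible $W$ such that $\tilde H=-\Delta+W$ is a self-adjoint
finite-rank perturbation of $H$, with
$e^{it\tilde H}P_{ac}(\tilde H)=e^{itH}P_{ac}(H)$ and
\[
\sup_{\lambda\in\R}\|(I+G(\lambda)W)^{-1}\|_{X\to X}<\infty .
\]
\end{prop}

\begin{proof}
We first show that only finitely many $N_\lambda$ are nonzero. If not, by
Lemma~\ref{lem:high} there are distinct $\lambda_j$ converging to some
$\lambda\in\R$, and $u_j\in N_{\lambda_j}$ with $\|u_j\|_X=1$. Since
$u_j=-G(\lambda)Vu_j+o(1)$ and $G(\lambda)V$ is compact, a subsequence
converges in $X$ to a nonzero $u\in N_\lambda$. Then $\lambda\ne0$, so
$u\in X^*$. For large $j$, the functions $u_j$ and $u$ are eigenfunctions of $H$
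with different eigenvalues. This gives $\|u\|_2^2=\lim\la u_j,u\ra=0$, a
contradiction.

The span of all the $N_\lambda$ therefore has a finite (possibly empty)
$L^2$-orthonormal basis of eigenfunctions $\varphi_j$, with eigenvalues $E_j$.
Fix $c>0$ larger than every $E_j$ and set
\[
Pu=\sum_j\la u,\varphi_j\ra\varphi_j,\qquad W=V-cP,\qquad\tilde H=H-cP .
\]
By Lemma~\ref{lem:decay}, $W$ is admissible. The operators $H$ and $\tilde H$
preserve the finite-dimensional range of $P$ and agree on its orthogonal
complement, so they have the same absolutely continuous part.

Suppose $u\in X$ and $u+G(\lambda)Wu=0$ for some $\lambda\in\R$. The identity
$\varphi_j=G(z)(E_j-z^2-V)\varphi_j$ holds for $\Im z>0$, and by continuity at
$z=-\lambda$. Since $G(-\lambda)$ is the adjoint of $G(\lambda)$,
\begin{align*}
\la Vu,\varphi_j\ra-c\la u,\varphi_j\ra=\la Wu,\varphi_j\ra
&=\la G(\lambda)Wu,(E_j-\lambda^2-V)\varphi_j\ra\\
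&=\la Vu,\varphi_j\ra-(E_j-\lambda^2)\la u,\varphi_j\ra .
\end{align*}
As $c>E_j-\lambda^2$, we get $Pu=0$. Then $Wu=Vu$, so $u\in N_\lambda$, and
hence $u=Pu=0$.

By the Fredholm alternative, $I+G(\lambda)W$ is invertible for every real
$\lambda$. The inverse is continuous in $\lambda$, and by Lemma~\ref{lem:high}
it tends to $I$ as $|\lambda|\to\infty$.
\end{proof}

\noindent{\bf Remark.}
The theorem of Ionescu and Jerison~\cite{IJ} implies that in fact $P=0$. A
reader who grants the spectral hypothesis of~\cite{BG1}, which gives
$N_\lambda=\{0\}$ for all $\lambda$, may take $W=V$. Only the last paragraph of
the proof above is then needed from this section.

\section{Calculations}

Let $W$ be as in Proposition~\ref{prop:inverse}, and define $R$ by
\eqref{eq:R}.

\begin{lemma}\label{lem:main}
$R\in\K_1$ and $R'\in\K_0$.
\end{lemma}

\begin{proof}
Choose an integer $n$ with $(n-1)\delta\ge1$, and let $M=(GW)^n(I+GW)^{-1}$.
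The finite Born expansion of \eqref{eq:R} is
\[
R=\sum_{j=0}^{2m+n}(-1)^jB_j+(-1)^{n+1}S,\qquad S=B_mWMB_m .
\]
Each $B_j$ lies in $\K_1$. When $M$ is differentiated, every term retains at
least $n-1$ undifferentiated factors $G$. So \eqref{eq:Lip},
Lemma~\ref{lem:high} and Proposition~\ref{prop:inverse} give
\[
\|M(\lambda)\|_{X\to X}+\|M'(\lambda)\|_{X\to X}\les\la\lambda\ra^{-1}.
\]
The kernel of $S$ is
\[
S(\lambda;x,y)=\int B_m(\lambda;x,x_1)\,
\big[WM(\lambda)B_m(\lambda;\,\cdot\,,y)\big](x_1)\,dx_1 .
\]
By \eqref{eq:Bm} and dominated convergence, $B_m(\lambda;x,\cdot\,)$ and
$B_m(\lambda;\,\cdot\,,y)$ are $C^1$ functions of $\lambda$ with values in $X$.
They and their derivatives are bounded uniformly in $\lambda,x,y$. By the
product rule,
\[
|S(\lambda;x,y)|+|\partial_\lambda S(\lambda;x,y)|\les\la\lambda\ra^{-1}.
\]
Now \eqref{eq:H1} shows that $S\in\K_0$, and so $R\in\K_1$.

Finally, \eqref{eq:Rprime} reads $R'=G'-RWG'-G'WR+RWG'WR$. Since $G'\in\K_0$,
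all four terms belong to $\K_0$ by Lemma~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f,g\in C_c^\infty(\R^3)\subset X^*$ and set $F(z)=\la R(z)f,g\ra$. This
function is defined and continuous near the real axis in the closed upper
half-plane, and it is bounded on $\R$. By Lemma~\ref{lem:main},
\[
F'(\lambda)=\int e^{i\lambda s}\,d\mu(s),\qquad
\|\mu\|\les\|f\|_1\|g\|_1 .
\]

If $\Im z>0$ and $\Re z\ne0$, then $u=(\tilde H-z^2)^{-1}f$ lies in
$H^1\subset X$ and satisfies $u+G(z)Wu=G(z)f$. Hence
$F(z)=\la(\tilde H-z^2)^{-1}f,g\ra$ for such $z$ near the real axis. By Stone's
formula, the spectral measure of $\tilde H$ associated with $f,g$ is absolutely
continuous on $(0,\infty)$, with density
$(2\pi i)^{-1}[F(\sqrt E)-F(-\sqrt E)]$. The spectrum in $(-\infty,0]$ is
countable, because $\tilde H$ has the same essential spectrum as $H$.

For $\Re\zeta>0$ we substitute $E=\lambda^2$, integrate by parts, and evaluate
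a Gaussian integral:
\begin{align*}
\la e^{-\zeta\tilde H}P_{ac}(\tilde H)f,g\ra
&=\frac1{\pi i}\int_\R e^{-\zeta\lambda^2}\lambda F(\lambda)\,d\lambda
=\frac1{2\pi i\zeta}\int_\R e^{-\zeta\lambda^2}F'(\lambda)\,d\lambda\\
&=\frac1{2i\sqrt\pi\,\zeta^{3/2}}\int_\R e^{-s^2/(4\zeta)}\,d\mu(s).
\end{align*}
The last integrand has modulus at most one. Letting $\zeta\to-it$ and using
Proposition~\ref{prop:inverse}, we obtain
\[
|\la e^{itH}P_{ac}(H)f,g\ra|\les|t|^{-\frac32}\|f\|_1\|g\|_1 .
\]
The theorem follows by density.
\end{proof}

\end{document}
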